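\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rg}{\R^d_\gamma}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Cc}{C^1_c(\overline{\D})}
\newcommand{\Crefl}{C^1_{c,\operatorname{refl}}(\overline{\D})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[A short proof of well-posedness]{A short proof of well-posedness for the Kolmogorov-Fokker-Planck equation on bounded Lipschitz domains}
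\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the inflow problem for the stationary Kolmogorov equation is well posed, with or without damping. The theorem is due to Valentini, on $C^{1,1}$ domains for Gaussian velocities and on $C^{1,1/3}$ domains for spherical velocities. Our proof consists of two multiplier estimates for $C^1$ functions, a mollification and a duality argument. It needs no kinetic trace theorem, renormalisation formula or comparison principle. It applies to every bounded Lipschitz domain, a case that was left open, and it yields the one-sided trace estimate and the Poincar\'e inequality with trace. As a complement, we apply the method to specular reflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kolmogorov equation}

Let $d\geq2$ and let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain. The velocity space $(V,dv)$ is either the sphere $\Sd$ with its surface measure, or $\Rg$, that is, $\R^d$ with the standard Gaussian measure. For $c\geq0$ we study
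\begin{equation}\label{eq:kolm}
    cf+v\cdot\nabla_xf=\A_vf+S\qquad\text{in }\D\coloneqq\Omega\times V,
\end{equation}
where $\A_v$ is the Laplace-Beltrami operator on $\Sd$, or $\Delta_v-v\cdot\nabla_v$ on $\Rg$. The first model describes radiative transfer with forward-peaked scattering. The second is the kinetic Fokker-Planck equation, written relative to its equilibrium.

In the inflow problem, $f$ is prescribed where particles enter $\Omega$. Formally, uniqueness and the energy estimate follow on multiplying \eqref{eq:kolm} by $f$. There are two difficulties. First, a weak solution is not an admissible test function. Its mollifications are, but their boundary values are not controlled by the energy, because the natural trace estimate is false in general \cite{NV}. Second, for $c=0$ the energy identity does not control the $L^2$ norm of $f$.

\subsection{Content and structure of the paper}

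Valentini \cite[Theorem 2.9]{Val} proved well-posedness of the inflow problem when $\Omega$ is $C^{1,1}$ (for $V=\Rg$) or $C^{1,1/3}$ (for $V=\Sd$), and asked whether Lipschitz regularity suffices. We give a simpler proof, which also answers this question. It rests on three observations.
\begin{itemize}
    \item The weight $M-x_1\tanh v_1$ gives the full a priori estimate for $C^1$ functions, for every $c\geq0$ (Lemma \ref{lem:apriori}).
    \item Testing the adjoint operator at $\varphi\in C^1$ against $\tanh\varphi$ gives an $L^1$ estimate. By the Hahn-Banach theorem, bounded data then have a bounded solution when $c>0$ (Lemma \ref{lem:bounded}).
    \item Bounded functions have no trace problem. Their mollifications are uniformly bounded on the boundary, which has finite measure (Lemma \ref{lem:approx}).
\end{itemize}
Consequently all data have a solution that is a limit of $C^1$ functions. The same is true of the adjoint problem, and uniqueness follows by duality.

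Section \ref{sec:results} contains the statements and a comparison with earlier work. The three lemmas are proved in Sections \ref{sec:apriori} and \ref{sec:bounded}, and the main theorem in Section \ref{sec:inflow}. The rest of Section \ref{sec:wellposed} contains consequences and the application to specular reflection.

\subsubsection{Notation}
We write $dz=dx\,dv$ and $T=v\cdot\nabla_x$. The norm of $L^2(\D)$ is $\|\cdot\|$, and $\langle f\rangle_V$, $\langle f\rangle_\D$ are the averages over $V$ and $\D$. Let
\[
    X\coloneqq L^2(\Omega;H^1(V)),\qquad \|f\|_X^2=\|f\|^2+\|\nabla_vf\|^2 .
\]
Its dual is $X'=L^2(\Omega;H^{-1}(V))\supseteq L^2(\D)$, with pairing $\langle\cdot,\cdot\rangle$, and $\langle\A_vf,\varphi\rangle=-\int_\D\nabla_vf\cdot\nabla_v\varphi\,dz$. We set
\[
    \Lo_c\coloneqq c-\A_v+T,\qquad \Lo_c^*\coloneqq c-\A_v-T .
\]
On $\Gamma\coloneqq\partial\Omega\times V$, let $d\sigma$ be the product of surface measure and $dv$, let $n_x$ be the outer normal, and let
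\[
    \Gamma_\pm\coloneqq\{\pm n_x\cdot v>0\},\qquad d\mu\coloneqq|n_x\cdot v|\,d\sigma,\qquad \|g\|_\pm\coloneqq\|g\|_{L^2(\Gamma_\pm,\mu)} .
\]
Both $|\D|$ and $\mu(\Gamma)$ are finite. Constants in $\lesssim$ depend only on $\Omega$ and $d$, and those in $\lesssim_c$ also on $c$.

\section{Results and background}\label{sec:results}

\subsection{The problem}

We use the notion of solution and the function space of \cite{Val}. For $(f,g)\in X\times L^2(\Gamma,\mu)$ and $\varphi\in\Cc$, put
\[
    E[f,g;\varphi]\coloneqq\int_\D\big[\nabla_vf\cdot\nabla_v\varphi-f\,T\varphi+cf\varphi\big]\,dz+\int_\Gamma(n_x\cdot v)\,g\varphi\,d\sigma .
\]

\begin{definition}[Inflow problem]\label{def:inflow}
Let $S\in X'$ and $G\in L^2(\Gamma_-,\mu)$. A function $f\in X$ \emph{solves the inflow problem} if there is $f_\Gamma\in L^2(\Gamma,\mu)$, equal to $G$ on $\Gamma_-$, such that $E[f,f_\Gamma;\varphi]=\langle S,\varphi\rangle$ for all $\varphi\in\Cc$.
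\end{definition}

\begin{definition}
The space $W=H^1_{\operatorname{hyp},\operatorname{tr}}(\D)$ consists of the $f\in X$ for which there are $Tf\in X'$ and a \emph{trace} $f_\Gamma\in L^2(\Gamma,\mu)$ with
\begin{equation}\label{eq:defW}
    \langle Tf,\varphi\rangle+\int_\D f\,T\varphi\,dz=\int_\Gamma(n_x\cdot v)f_\Gamma\varphi\,d\sigma,\qquad\varphi\in\Cc .
\end{equation}
Its norm is given by $\|f\|_W^2=\|f\|_X^2+\|Tf\|_{X'}^2+\|f_\Gamma\|_{L^2(\Gamma,\mu)}^2$.
\end{definition}

\subsection{Main results}

All statements hold for both $V=\Sd$ and $V=\Rg$.

\begin{theorem}[Well-posedness of the inflow problem]\label{th:main}
Let $\Omega$ be a bounded Lipschitz domain and $c\geq0$. For all $S\in X'$ and $G\in L^2(\Gamma_-,\mu)$, the inflow problem has exactly one solution $f$. It belongs to $W$, and
\begin{equation}\label{eq:main}
    \|f\|_W\lesssim(1+c)\big(\|S\|_{X'}+\|G\|_-\big).
\end{equation}
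\end{theorem}

The proof also gives the one-sided trace estimate and the Poincar\'e inequality of \cite[Theorems 2.7 and 2.8]{Val}, without their extra assumptions on $\partial\Omega$.

\begin{corollary}\label{cor:green}
Let $\Omega$ be a bounded Lipschitz domain. Then $\Cc$ is dense in $W$, and for $f,u\in W$,
\begin{gather}
    \label{eq:green}
    \langle Tf,u\rangle+\langle Tu,f\rangle=\int_\Gamma(n_x\cdot v)f_\Gamma u_\Gamma\,d\sigma,\\
    \label{eq:trace}
    \|f_\Gamma\|_\pm^2\leq\|f_\Gamma\|_\mp^2+2\|Tf\|_{X'}\|f\|_X,\\
    \label{eq:poincare}
    \|f\|\lesssim\|\nabla_vf\|+\|Tf\|_{X'}+\|f_\Gamma\|_- .
\end{gather}
\end{corollary}

Our last result is a complement and plays no role in the proofs of the other two. The reflection $\Ro(x,v)\coloneqq(x,v-2(n_x\cdot v)n_x)$ preserves $\mu$ and exchanges $\Gamma_+$ and $\Gamma_-$. Call a function $g$ on $\Gamma$ \emph{specular} if $g\circ\Ro=g$, and let $W_\Ro$ be the space of functions in $W\cap L^\infty(\D)$ with specular trace.

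\begin{proposition}[Specular reflection]\label{prop:refl}
Let $\Omega$ be a bounded Lipschitz domain, $c>0$ and $S\in X'$. There is exactly one $f\in X$ such that
\begin{equation}\label{eq:refl}
    \langle\Lo_c^*u,f\rangle=\langle S,u\rangle\qquad\text{for all }u\in W_\Ro ,
\end{equation}
and $\|f\|_X+\|Tf\|_{X'}\lesssim_c\|S\|_{X'}$. If $c=0$ and $\langle S,1\rangle=0$, the same holds among functions with $\langle f\rangle_\D=0$.
\end{proposition}

In \cite[Theorem 2.11]{Val}, equation \eqref{eq:refl} is imposed only for $u$ in the smaller space $\Crefl\coloneqq W_\Ro\cap\Cc$. Remarks \ref{rm:compare} and \ref{rm:counter} compare the two formulations. They agree on $C^2$ domains, but on some $C^{1,1}$ domains the smaller space does not determine the solution.

\subsection{Review of the literature}

Weak solutions on bounded domains were constructed by Carrillo \cite{Car}. Zhu \cite{Zhu} and Avelin and Hou \cite{AH} treat a solution and its trace as a pair, and obtain uniqueness by renormalisation.

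The proof of Theorem \ref{th:main} in \cite{Val} follows that line. It starts from trace theorems with a weaker weight, due to Silvestre \cite{Sil} and to Niebel and Valentini \cite{NV}, and these impose the regularity of $\partial\Omega$. From them it derives a renormalisation formula up to the boundary, and then a comparison principle. The case $c=0$ also requires the hypoelliptic Poincar\'e inequality of Albritton, Armstrong, Mourrat and Novack \cite{AAMN}, which rests on Bogovskii's operator, and a separate bound on the average. Our proof of Theorem \ref{th:main} uses none of these results, and it applies the chain rule only to $C^1$ functions.

The closest work in structure is that of Kim and Seo \cite[Sections 1.3 and 3]{KS}. On $C^{1,1}$ domains with Euclidean velocities, they identify the completion of the smooth functions with the space defined by Green's formula. They deduce this from solvability in the completion and time reversal, and the last step of our proof is the same. Their solvability theory is built on stopped Kolmogorov flows and Feynman-Kac representations. Here Lemmas \ref{lem:bounded} and \ref{lem:approx} do that work.

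The individual tools are classical. The duality between weak and strong solutions goes back to Friedrichs \cite{Fri} and Lax and Phillips \cite{LP}. Existence through $L^p$ estimates for the adjoint is Fichera's method \cite{Fic,OR}; Lemma \ref{lem:bounded} is a variant that controls $\|f\|_{L^\infty}$ and $\|\nabla_vf\|$ together. Weights with a signed transport derivative appear in the moment lemmas of Lions and Perthame \cite{LiPe}; see \cite{CM} for related multipliers in domains. The mollification in Lemma \ref{lem:approx} is the usual one, as in \cite[Proposition 2.2]{AAMN}, \cite[Lemma 5.2]{AH} and \cite[Theorem 2]{ES}. That bounded solutions have traces by weak compactness is used in \cite{Zhu} and \cite[Lemma 4.1(ii)]{Val}. What we add is that bounded solutions can be constructed directly, and that they suffice for the whole $L^2$ theory.

\section{Function setting and a priori estimate}\label{sec:apriori}

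\subsection{Function spaces}

In \eqref{eq:defW}, $f$ determines $Tf$, because $C^1_c(\D)$ is dense in $X$. It then determines $f_\Gamma$, because a finite signed measure on $\Gamma$ that annihilates $\Cc$ is zero. Identity \eqref{eq:defW} passes to limits in $X\times X'\times L^2(\Gamma,\mu)$, so $W$ is a Hilbert space. By the divergence theorem it contains $\Cc$, with $\varphi_\Gamma=\varphi|_\Gamma$. We let
\[
    W_0\coloneqq\text{the closure of }\Cc\text{ in }W .
\]
Define the bounded operator
\[
    P_c\colon W\to Y\coloneqq X'\times L^2(\Gamma_-,\mu),\qquad P_cf\coloneqq\big(\Lo_cf,\ f_\Gamma|_{\Gamma_-}\big).
\]
The identity in Definition \ref{def:inflow} is \eqref{eq:defW} with $Tf=S+\A_vf-cf$. Hence $f$ solves the inflow problem if and only if $f\in W$ and $P_cf=(S,G)$.

\subsection{The a priori estimate}

The Poincar\'e inequality for the sphere, or for the Gaussian measure, gives
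\begin{equation}\label{eq:vpoincare}
    \|f-\langle f\rangle_V\|\leq\|\nabla_vf\|,\qquad f\in X .
\end{equation}

\begin{lemma}\label{lem:apriori}
For $f\in W_0$ and $c\geq0$,
\begin{align}
    \label{eq:ap1}
    \|f\|_W&\lesssim\|\nabla_vf\|+\|Tf\|_{X'}+\|f_\Gamma\|_-,\\
    \label{eq:ap2}
    \|f\|_W&\lesssim(1+c)\big(\|\Lo_cf\|_{X'}+\|f_\Gamma\|_-\big).
\end{align}
\end{lemma}

\begin{proof}
By continuity we may assume $f\in\Cc$. Let
\[
    w(x,v)\coloneqq M-x_1\tanh v_1,\qquad M\coloneqq1+\sup_\Omega|x_1| ,
\]
so that $1\leq w\leq2M$ and $|\nabla_vw|\leq M$. Integrating $T(wf^2)$ over $\D$ gives
\[
    \int_\D(v_1\tanh v_1)f^2\,dz+\int_\Gamma(n_x\cdot v)\,wf^2\,d\sigma=2\langle Tf,wf\rangle\lesssim\|Tf\|_{X'}\|f\|_X .
\]
The function $v_1\tanh v_1$ is non-negative, and it is bounded away from zero on the set $U\coloneqq\{v\in V\mid v_1>1/2\}$, which has positive measure. Therefore
\[
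    \|f\|_{L^2(\Omega\times U)}^2+\|f\|_+^2\lesssim\|Tf\|_{X'}\|f\|_X+\|f\|_-^2 .
\]
Since $\langle f\rangle_V$ does not depend on $v$, two applications of \eqref{eq:vpoincare} give
\[
    \|f\|\lesssim\|\nabla_vf\|+\|\langle f\rangle_V\|_{L^2(\Omega\times U)}\lesssim\|\nabla_vf\|+\|f\|_{L^2(\Omega\times U)} .
\]
The last two displays and Young's inequality prove \eqref{eq:ap1}.

Now put $S\coloneqq\Lo_cf$. As $2\langle Tf,f\rangle=\|f\|_+^2-\|f\|_-^2$, we have
\[
    \|\nabla_vf\|^2+c\|f\|^2\leq\|S\|_{X'}\|f\|_X+\tfrac12\|f\|_-^2 .
\]
Also $\|Tf\|_{X'}\leq\|S\|_{X'}+\|\nabla_vf\|+c\|f\|$. Inserting both bounds in \eqref{eq:ap1},
\[
    \|f\|_W^2\lesssim\|S\|_{X'}^2+(1+c)\big(\|S\|_{X'}\|f\|_X+\|f\|_-^2\big),
\]
and Young's inequality gives \eqref{eq:ap2}.
\end{proof}

\section{Bounded solutions}\label{sec:bounded}

\subsection{Existence}

\begin{lemma}\label{lem:bounded}
Let $c>0$, $S\in L^\infty(\D)$ and $G\in L^\infty(\Gamma_-)$. Then the inflow problem has a solution in $L^\infty(\D)$.
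\end{lemma}

\begin{proof}
Let $K$ be the set of pairs $(f,g)\in X\times L^2(\Gamma,\mu)$ such that
\[
    |f|\leq1,\qquad\|\nabla_vf\|\leq1,\qquad|g|\leq1,\qquad g=0\ \text{on }\Gamma_- .
\]
It is symmetric, convex, closed and bounded, hence weakly compact. Define a seminorm on $\Cc$ by
\[
    p(\varphi)\coloneqq\sup_{(f,g)\in K}E[f,g;\varphi].
\]

\emph{Step 1.} We claim that
\begin{equation}\label{eq:L1}
    \|\varphi\|_{L^1(\D)}+\|\varphi\|_{L^1(\Gamma_-,\mu)}\lesssim_c p(\varphi),\qquad\varphi\in\Cc .
\end{equation}
By homogeneity, it suffices to bound the left-hand side when $p(\varphi)\leq1$. The function $\beta(t)\coloneqq\log\cosh t$ satisfies
\[
    |t|-1\leq\beta(t)\leq t\beta'(t)\leq|t|,\qquad0\leq\beta''\leq1 .
\]
Take $u\coloneqq\beta'(\varphi)=\tanh\varphi$. Then $\nabla_vu\cdot\nabla_v\varphi\geq|\nabla_vu|^2$, $u\varphi\geq\beta(\varphi)$ and $u\,T\varphi=T\beta(\varphi)$. By the divergence theorem, for any $g\in L^2(\Gamma,\mu)$,
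\begin{equation}\label{eq:tanh}
    E[u,g;\varphi]\geq\|\nabla_vu\|^2+c\int_\D\beta(\varphi)\,dz+\int_\Gamma(n_x\cdot v)\big[g\varphi-\beta(\varphi)\big]\,d\sigma .
\end{equation}
Choose $g\coloneqq\sign\varphi$ on $\Gamma_+$ and $g\coloneqq0$ on $\Gamma_-$. The last integral is then at least $\int_{\Gamma_-}\beta(\varphi)\,d\mu$. Moreover $(u,g)\in(1+\|\nabla_vu\|^2)K$, so $p(\varphi)\leq1$ implies $E[u,g;\varphi]\leq1+\|\nabla_vu\|^2$. The gradient terms cancel, leaving
\[
    c\int_\D\beta(\varphi)\,dz+\int_{\Gamma_-}\beta(\varphi)\,d\mu\leq1 .
\]
Since $|\varphi|\leq1+\beta(\varphi)$ and both measures are finite, \eqref{eq:L1} follows.

\emph{Step 2.} By \eqref{eq:L1}, there is $N>0$ such that
\begin{equation}\label{eq:ell}
    \ell(\varphi)\coloneqq\int_\D S\varphi\,dz+\int_{\Gamma_-}G\varphi\,d\mu\leq Np(\varphi),\qquad\varphi\in\Cc .
\end{equation}
Give the space of all linear forms on $\Cc$ the topology of pointwise convergence. Its continuous linear functionals are the evaluations at elements of $\Cc$. In this space the set
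\[
    \big\{E[f,g;\cdot\,]\mid(f,g)\in NK\big\}
\]
is convex, and it is compact as a continuous image of the weakly compact set $NK$. If $\ell$ were not in it, the Hahn-Banach separation theorem would give $\varphi$ with $\ell(\varphi)>Np(\varphi)$, contradicting \eqref{eq:ell}. So $\ell=E[f,g;\cdot\,]$ for some $(f,g)\in NK$. Then $|f|\leq N$, and $f$ solves the inflow problem with trace $g$ on $\Gamma_+$ and $G$ on $\Gamma_-$.
\end{proof}

\subsection{Approximation}

We use standard properties of $e^{\delta\A_v}$, which is the heat semigroup on $\Sd$ or the Ornstein-Uhlenbeck semigroup on $\Rg$. It is a contraction of $L^\infty(V)$, it maps bounded functions to smooth ones through a smooth kernel, and it is strongly continuous on $L^2(V)$ and on $H^1(V)$.

\begin{lemma}\label{lem:approx}
Every $f\in W\cap L^\infty(\D)$ is the weak limit in $W$ of a uniformly bounded sequence in $\Cc$. In particular, $f\in W_0$.
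\end{lemma}

\begin{proof}
We may assume $|f|\leq1$.

\emph{Step 1: mollification in $x$.} Near each boundary point, $\Omega$ is a Lipschitz epigraph, so small translations in an open cone of directions move $\overline\Omega$ into $\Omega$. Hence there are finitely many $\zeta_j\in C_c^\infty(\R^d)$, with $\zeta_j\geq0$ and $\sum_j\zeta_j=1$ on $\overline\Omega$, and closed balls $B_j$, such that
\begin{equation}\label{eq:cone}
    (\overline\Omega\cap\supp\zeta_j)+\varepsilon B_j\subseteq\Omega\qquad\text{for all small }\varepsilon>0 .
\end{equation}
Fix smooth probability densities $\rho_j$ supported in $B_j$. For $h=f$ or $h=Tf$, extended by zero outside $\Omega$, set
\[
    h^j_\varepsilon(x)\coloneqq\int\rho_j(y)\,h(x+\varepsilon y)\,dy,\qquad\text{and let}\qquad f_\varepsilon\coloneqq\sum_j\zeta_jf^j_\varepsilon .
\]
Then $|f_\varepsilon|\leq1$, $\nabla_xf_\varepsilon\in L^\infty(\D)$, and $f_\varepsilon\to f$ in $X$. For $\psi\in C^1_c(\D)$ and $y\in B_j$, the translate $(\zeta_j\psi)(x-\varepsilon y,v)$ lies in $C^1_c(\D)$ by \eqref{eq:cone}. Using it in \eqref{eq:defW}, integrating against $\rho_j(y)\,dy$ and summing over $j$, we obtain
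\[
    Tf_\varepsilon=\sum_j\big[\zeta_j\,(Tf)^j_\varepsilon+(v\cdot\nabla\zeta_j)f^j_\varepsilon\big]\qquad\text{in }\D .
\]
As $|v|\in L^2(\D)$, it follows that $\|Tf_\varepsilon\|_{X'}\lesssim\|Tf\|_{X'}+1$.

\emph{Step 2: mollification in $v$.} Fix $\varepsilon$. Take $\eta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the origin, and let $R_\delta\coloneqq\eta(\delta v)\,e^{\delta\A_v}$. Then $R_\delta f_\varepsilon\in\Cc$ and $|R_\delta f_\varepsilon|\leq1$. As $\delta\to0$, we have $R_\delta f_\varepsilon\to f_\varepsilon$ in $X$. The gradients $\nabla_xR_\delta f_\varepsilon=R_\delta\nabla_xf_\varepsilon$ are bounded uniformly in $\delta$ and tend to $\nabla_xf_\varepsilon$ in $L^2(\D)$, hence in $L^4(\D)$. Since $|v|\in L^4(\D)$, we get $TR_\delta f_\varepsilon\to Tf_\varepsilon$ in $L^2(\D)$.

\emph{Step 3: conclusion.} A diagonal choice gives $\varphi_k\in\Cc$ with
\[
    \varphi_k\to f\ \text{in }X,\qquad\sup_k\|T\varphi_k\|_{X'}<\infty,\qquad|\varphi_k|\leq1\ \text{on }\overline\D .
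\]
Because $\mu(\Gamma)<\infty$, the last bound controls the traces, so $(\varphi_k)$ is bounded in $W$. Its only possible weak limit point is $f$, so it converges weakly to $f$. Finally, the closed subspace $W_0$ is weakly closed.
\end{proof}

\section{Well-posedness and its consequences}\label{sec:wellposed}

\subsection{The inflow problem}\label{sec:inflow}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Existence.} Let first $c>0$. By \eqref{eq:ap2}, $P_c\colon W_0\to Y$ is injective with closed range. By Lemmas \ref{lem:bounded} and \ref{lem:approx}, the range contains $L^\infty(\D)\times L^\infty(\Gamma_-)$, which is dense in $Y$. Hence $P_c\colon W_0\to Y$ is an isomorphism, and its inverse has norm $\lesssim1+c$. Since $P_0-P_c$ has norm at most $c$, a Neumann series with $c$ small shows that $P_0\colon W_0\to Y$ is an isomorphism too. Thus for every $c\geq0$ there is a solution in $W_0$. It satisfies \eqref{eq:main} by \eqref{eq:ap2}.

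\emph{Uniqueness.} Let $f\in W$ with $P_cf=0$. The symmetry $v\mapsto-v$ preserves $W_0$, exchanges $\Lo_c$ with $\Lo_c^*$, and exchanges $\Gamma_-$ with $\Gamma_+$. So the existence part gives $u\in W_0$ with $\Lo_c^*u=f$ and $u_\Gamma=0$ on $\Gamma_+$. By continuity, \eqref{eq:defW} extends from $\varphi\in\Cc$ to $\varphi=u$, which gives
\[
    \langle\Lo_cf,u\rangle-\langle\Lo_c^*u,f\rangle=\langle Tf,u\rangle+\langle Tu,f\rangle=\int_\Gamma(n_x\cdot v)f_\Gamma u_\Gamma\,d\sigma=0 .
\]
The left-hand side equals $-\|f\|^2$. Hence $f=0$.
\end{proof}

\subsection{The one-sided trace estimate}

\begin{proof}[Proof of Corollary \ref{cor:green}]
The operator $P_1$ is injective on $W$ and maps $W_0$ onto $Y$. Therefore $W=W_0$. Now \eqref{eq:green} follows from \eqref{eq:defW} by density, \eqref{eq:trace} follows on taking $u=f$, and \eqref{eq:poincare} is contained in \eqref{eq:ap1}.
\end{proof}

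\subsection{The specular reflection problem}

Here, and only for $c=0$, we need the inequality of \cite[Theorem 1.3]{AAMN}: if $f\in X$ and the distribution $Tf$ lies in $X'$, then
\begin{equation}\label{eq:meanzero}
    \|f-\langle f\rangle_\D\|\lesssim\|\nabla_vf\|+\|Tf\|_{X'} .
\end{equation}
We recall their argument, which covers both velocity spaces. Let $m\coloneqq\langle f\rangle_V$, and choose $\xi_i\in C_c^\infty(V)$ with $\int_Vv\,\xi_i\,dv=e_i$. For $\psi\in C^1_c(\Omega)$,
\[
    \int_\Omega m\,\partial_i\psi\,dx=-\langle Tf,\psi\xi_i\rangle-\int_\D(f-m)\,\xi_i\,v\cdot\nabla\psi\,dz .
\]
By \eqref{eq:vpoincare}, this bounds $\|\nabla m\|_{H^{-1}(\Omega)}$ by the right-hand side of \eqref{eq:meanzero}. One concludes with \eqref{eq:vpoincare} and Ne\v cas' inequality $\|m-\langle m\rangle_\Omega\|_{L^2(\Omega)}\lesssim\|\nabla m\|_{H^{-1}(\Omega)}$, which holds for $m\in L^2(\Omega)$ on any bounded Lipschitz domain \cite[Section IV.1]{BF}.

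\begin{proof}[Proof of Proposition \ref{prop:refl}]
For $h,u\in W_\Ro$, the boundary term in \eqref{eq:green} vanishes. Hence
\begin{equation}\label{eq:skew}
    \langle\Lo_c^*u,h\rangle=\langle\Lo_ch,u\rangle,\qquad\langle\Lo_c^*u,u\rangle=\|\nabla_vu\|^2+c\|u\|^2 .
\end{equation}

\emph{Step 1: existence.} For $c>0$, \eqref{eq:skew} gives $\|u\|_X\lesssim_c\|\Lo_c^*u\|_{X'}$ on $W_\Ro$. For $c=0$ the same bound holds when $\langle u\rangle_\D=0$, because \eqref{eq:meanzero} and \eqref{eq:skew} give
\[
    \|u\|_X^2\lesssim\|\nabla_vu\|^2+\|\Lo_0^*u\|_{X'}^2\leq\|\Lo_0^*u\|_{X'}\|u\|_X+\|\Lo_0^*u\|_{X'}^2 .
\]
Constants belong to $W_\Ro$, and $\langle S,1\rangle=0$ if $c=0$. So in both cases $\Lo_c^*u\mapsto\langle S,u\rangle$ is a well-defined linear form on a subspace of $X'$, of norm $\lesssim_c\|S\|_{X'}$. Its Hahn-Banach extension is a solution $f\in X$ of \eqref{eq:refl}. For $c=0$ we subtract the average of $f$, as \eqref{eq:skew} with $h=1$ allows. Taking $u\in C_c^1(\D)$ gives $Tf=S+\A_vf-cf$, and hence the bound on $Tf$.

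\emph{Step 2: uniqueness for $c>0$.} For $S\in L^\infty(\D)$, repeat the proof of Lemma \ref{lem:bounded} with $G=0$, replacing the condition ``$g=0$ on $\Gamma_-$'' in $K$ by ``$g$ is specular''. In \eqref{eq:tanh}, choose the specular $g$ that equals $\sign(\varphi-\varphi\circ\Ro)$ on $\Gamma_+$. The boundary integral becomes
\[
    \int_{\Gamma_+}\big[\,|\varphi-\varphi\circ\Ro|-\beta(\varphi)+\beta(\varphi\circ\Ro)\big]\,d\mu ,
\]
which is non-negative since $|\beta'|\leq1$. Thus $\|\varphi\|_{L^1(\D)}\lesssim_cp(\varphi)$, and the separation argument gives $h\in W_\Ro$ with $\Lo_ch=S$. By the symmetry $v\mapsto-v$, the space $\Lo_c^*W_\Ro$ also contains $L^\infty(\D)$. So \eqref{eq:refl} determines $f$.

\emph{Step 3: uniqueness for $c=0$.} Let $f$ solve \eqref{eq:refl} with $c=0$ and $S=0$. Then it solves \eqref{eq:refl} with $c=1$ and $S=f$. Take bounded functions $S_k\to f$ in $L^2(\D)$, and $h_k\in W_\Ro$ with $\Lo_1h_k=S_k$. By \eqref{eq:skew}, $h_k$ solves \eqref{eq:refl} with $c=1$ and source $S_k$, and $\|h_k\|_X^2=\langle S_k,h_k\rangle$. By Steps 1 and 2, $h_k\to f$ in $X$. In the limit $\|f\|_X^2=\|f\|^2$, that is, $\nabla_vf=0$. Then $Tf=0$, and $f$ is constant by \eqref{eq:meanzero}.
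\end{proof}

\begin{remark}\label{rm:compare}
Since $\Crefl\subseteq W_\Ro$, Proposition \ref{prop:refl} contains the existence statement and the estimate of \cite[Theorem 2.11]{Val} for bounded domains. Conversely, suppose that $f\in X$ satisfies $E[f,g;\varphi]=\langle S,\varphi\rangle$ on $\Cc$ for some specular $g\in L^1(\Gamma,\mu)$. Then $f$ satisfies \eqref{eq:refl}. Indeed, the approximations of $u\in W_\Ro$ given by Lemma \ref{lem:approx} converge weakly in $W$, and their traces converge weakly-$*$ in $L^\infty(\Gamma,\mu)$.

The trace used in \cite{Val} lies in $L^1(\Gamma,\mu)$ by the Cauchy-Schwarz inequality. So uniqueness holds among the solutions of \cite{Val} whose trace is specular. If $\Omega$ is $C^2$, all of them have this property, because $\psi+\psi\circ\Ro$ then extends from $\Gamma$ to an element of $\Crefl$ for every $\psi\in\Cc$.
\end{remark}

\begin{remark}\label{rm:counter}
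On $C^{1,1}$ domains, testing only against $\Crefl$ need not give uniqueness, so \cite[Theorem 2.11]{Val} needs the qualification above. Let $d=2$, and let $s\mapsto x(s)$ parametrise by arc length a closed $C^{1,1}$ boundary curve whose tangent angle $\alpha(s)$ is not $C^1$ on any interval. For $\varphi\in\Crefl$ and a fixed speed $r$, the $C^1$ function $\Phi(s,\theta)\coloneqq\varphi(x(s),re^{i\theta})$ satisfies
\[
    \Phi(s,2\alpha(s)-\theta)=\Phi(s,\theta).
\]
If $\partial_\theta\Phi$ were non-zero at some point, the implicit function theorem would make $\alpha$ of class $C^1$ on an interval. Hence every $\varphi\in\Crefl$ is radial in $v$ on $\Gamma$.

The function $f=e^{-v_1^2}$ is even in $v$, so $\int_\Gamma(n_x\cdot v)f\varphi\,d\sigma=0$ for all such $\varphi$. It therefore satisfies \eqref{eq:refl} for $u\in\Crefl$, with $c=1$ and the bounded source $S=\Lo_1f$. Its trace is not specular, so it differs from the solution $h\in W_\Ro$ found in Step 2 above.
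\end{remark}

\end{document}
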